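\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\dB}{\delta_{\mathrm B}}

\title{Sharp homomorphism thresholds for clique joins of odd cycles\\ and locally bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The homomorphism threshold of a family $\cH$ is the minimum-degree ratio above which all $\cH$-free graphs map to one fixed $\cH$-free graph.
We determine it for $\{K_r\vee C_3,K_r\vee C_5,\ldots,K_r\vee C_{2k+1}\}$ for all $r\ge1$ and $2\le k\le\infty$: it equals $(4r+1)/(4r+5)$ if $k=2$ and $(5r+1)/(5r+6)$ otherwise.
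For finite $k$, the same number is the blow-up threshold of $K_r\vee C_{2k+1}$.
In particular, locally bipartite graphs have homomorphism threshold $6/11$, although their chromatic threshold is $1/2$. Above $6/11$, two targets on seven and eight vertices suffice.
We also construct $5$-chromatic locally bipartite graphs of order $n$ and minimum degree $48n/95-O(1)$, so the Brandt--Thomass\'e four-colour theorem does not carry over to this class.
These results confirm a conjecture of Illingworth and answer two of his questions.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. The order, minimum degree and chromatic number of $G$ are denoted by $|G|$, $\delta(G)$ and $\chi(G)$. For a family $\cH$, we call $G$ \emph{$\cH$-free} if no member of $\cH$ is a subgraph of $G$. The notation $G\to F$ means that there is a homomorphism from $G$ to $F$, and $G\vee F$ is the join of $G$ and $F$. A \emph{blow-up} of $F$ replaces vertices by nonempty independent sets and edges by complete bipartite graphs; it is written $F(t)$ when all the sets have size $t$.

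Erd\H{o}s and Simonovits \cite{ES73} asked how the minimum degree of an $\cH$-free graph controls its chromatic number. For the triangle the answer is complete. A triangle-free graph of order $n$ is bipartite if its minimum degree exceeds $2n/5$, by Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}, and it is $4$-colourable if its minimum degree exceeds $n/3$, by Brandt and Thomass\'e \cite{BT}. Below the ratio $1/3$ the chromatic number is unbounded \cite{ES73}; that is, $1/3$ is the \emph{chromatic threshold}. \L uczak \cite{Lu} showed that above this ratio there is even a triangle-free homomorphic image of bounded order. This leads to the \emph{homomorphism threshold}
\[
\begin{aligned}
\delta_{\hom}(\cH)=\inf\{d\in[0,1]:\ &\text{there is an $\cH$-free graph $F$ such that $G\to F$}\\
&\text{for every $\cH$-free graph $G$ with $\delta(G)\ge d|G|$}\}.
\end{aligned}
\]
Huang, Liu, Rong and Xu \cite{HLRX} introduced the related \emph{blow-up threshold} $\dB(H)$. It is the infimum of all $d$ such that every edge-maximal $H$-free graph $G$ with $\delta(G)\ge d|G|$ is a blow-up of a graph whose order is bounded in terms of $H$ and $d$.

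For $K_s$, all three thresholds equal $(2s-5)/(2s-3)$ \cite{GL,Ni,LSSX}. Chromatic thresholds are known for all graphs \cite{ABGKM}, but few exact values of the other two parameters are known; see \cite{GHL,HLR,HRS} and the survey \cite{HL}. For odd cycles, $\dB(C_{2k+1})=1/(2k+1)$ \cite{HLRX}, and the following theorem is due to Letzter and Snyder for $k=2$ and to Ebsen and Schacht in general.

\begin{theorem}[\cite{LS,EbS}]\label{thm:cycles}
For every integer $k\ge2$, we have $\delta_{\hom}(\{C_3,C_5,\ldots,C_{2k+1}\})=1/(2k+1)$.
\end{theorem}

Cliques and odd cycles have the common generalization $H_{r,k}=K_r\vee C_{2k+1}$, where $K_0$ has no vertices. For $r\ge0$ and $1\le k\le\infty$, let $\cH_{r,k}$ consist of all $H_{r,j}$ with $j$ a positive integer and $j\le k$. The $\cH_{r,\infty}$-free graphs are called \emph{$r$-locally bipartite}. For $r=1$ they are the \emph{locally bipartite} graphs, in which every neighbourhood is bipartite. \L uczak and Thomass\'e \cite{LT} conjectured that this class has chromatic threshold $1/2$, and Allen, B\"ottcher, Griffiths, Kohayakawa and Morris \cite{ABGKM} proved it.

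Illingworth \cite{IlB} began the search for a Brandt--Thomass\'e theorem for locally bipartite graphs. Two $4$-chromatic locally bipartite graphs are central to his work. One is $\overline{C_7}$. The other is $H_2^+$, which consists of a five-cycle $by_1x_1x_2y_2$, a pendant edge $bc$, and two further vertices $h_1,h_2$ with
\[
N(h_i)=\{b,c,x_1,x_2,y_i\}\qquad(i=1,2).
\]

\begin{theorem}[\cite{IlB}]\label{thm:known}
There is $\varepsilon>0$ such that the following hold for every locally bipartite graph $G$ of order $n$.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item If $\delta(G)>(5/9-\varepsilon)n$, then $G\to\overline{C_7}$ or $G\to H_2^+$.
\item If $\delta(G)>6n/11$, then $\chi(G)\le4$.
\end{enumerate}
\end{theorem}

Illingworth \cite[Section~1.2]{IlB} conjectured that (i) remains true down to $6/11$. He also asked two questions. For each $d>1/2$, do only finitely many twin-free edge-maximal locally bipartite graphs have a blow-up with minimum-degree ratio above $d$? Is every locally bipartite graph with minimum-degree ratio above $1/2$ four-colourable? The first question asks in effect whether $\delta_{\hom}(\cH_{1,\infty})=1/2$.

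Recently, Hu, Hong, Ma, Liu and Zhang \cite{HHMLZ} used Illingworth's results to find the $(r+2)$-colourability threshold for $H_{r,k}$-free graphs. For $r=1$ they also found the threshold for a homomorphism to the particular target $\overline{C_7}$. Here we determine the point at which bounded targets cease to exist. For $r\ge1$, put
\[
\beta_{r,k}=\begin{cases}
\dfrac{4r+1}{4r+5},&k=2,\\[10pt]
\dfrac{5r+1}{5r+6},&3\le k\le\infty.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $r\ge1$ and $2\le k\le\infty$. Then $\delta_{\hom}(\cH_{r,k})=\beta_{r,k}$. If $k$ is finite, then also $\dB(H_{r,k})=\beta_{r,k}$.
\end{theorem}

Thus locally bipartite graphs have homomorphism threshold $6/11$, and the answer to the first question is no. Joining the extremal graphs for Theorem~\ref{thm:cycles} to a complete $r$-partite graph suggests the value $1-1/(r+1+1/(2k))$, which decreases to $r/(r+1)$. That value is correct only for $k\le2$. From $k=3$ onwards the threshold does not depend on $k$.

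The upper bounds come from a structure theorem, which holds for graphs of every order.

\begin{theorem}\label{thm:structure}
Let $r\ge1$ and $2\le k\le\infty$, and let $G$ be an $\cH_{r,k}$-free graph of order $n$ with $\delta(G)>\beta_{r,k}n$. Then at least one of the following holds:
\begin{enumerate}[label=(\roman*),leftmargin=2.3em]
\item $G\to K_{r-1}\vee\overline{C_7}$;
\item $G\to K_{r-1}\vee H_2^+$ and $\delta(G)\le(4r+1)n/(4r+5)$;
\item $k\le4$, and $G$ has $r$ independent sets whose deletion leaves a $\{C_3,C_5,\ldots,C_{2k+1}\}$-free graph.
\end{enumerate}
\end{theorem}

The case $r=1$, $k=\infty$ is Illingworth's conjecture. For $k\ge5$ we also obtain the threshold for every fixed $r$-locally bipartite target. As in \cite{HHMLZ}, let $\delta_{\hom}(H,F)$ be the infimum of all $d$ such that $G\to F$ for all sufficiently large $H$-free graphs $G$ with $\delta(G)\ge d|G|$.

\begin{corollary}\label{cor:fixed}
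Let $r\ge1$ and $k\ge5$ be integers, and let $F$ be an $r$-locally bipartite graph. Put $F_1=K_{r+2}$, $F_2=K_{r-1}\vee\overline{C_7}$ and $F_3=K_{r-1}\vee H_2^+$. Let $j$ be the least index with $F_j\nrightarrow F$, and let $j=4$ if there is none. Then $\delta_{\hom}(H_{r,k},F)$ equals
\[
\frac{r+1}{r+2},\qquad\frac{3r+1}{3r+4},\qquad\frac{4r+1}{4r+5},\qquad\frac{5r+1}{5r+6}
\]
for $j=1,2,3,4$, respectively.
\end{corollary}

Our last result shows that the answer to the second question is also no.

\begin{theorem}\label{thm:five}
For every $r\ge1$, there are $r$-locally bipartite graphs $G$ of arbitrarily large order $n$ with
\[
\chi(G)=r+4\qquad\text{and}\qquad\delta(G)\ge\frac{47r+1}{47r+48}\,n-O(1).
\]
In particular, there are $5$-chromatic locally bipartite graphs with $\delta(G)>|G|/2$.
\end{theorem}

Section~\ref{sec:structure} contains the proof of Theorem~\ref{thm:structure}. In Section~\ref{sec:thresholds} we give a matching construction and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:fixed}. Theorem~\ref{thm:five} is proved in Section~\ref{sec:five}.

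\section{The structure above the threshold}\label{sec:structure}

The plan is to find a nearly extremal independent set, delete it, and use induction on $r$, much as is done for cliques in \cite{GL,Ni}. Unlike in that setting, the induction step can fail. We show that when it fails, $G$ maps to $K_{r-1}\vee H_2^+$. We start from two results of Illingworth: part (a) below is from \cite[Theorem~5.6]{IlC} and is restated in \cite[Section~1.2]{IlS}, and part (b) is from \cite[Section~2]{IlB}.

\begin{theorem}[\cite{IlB,IlC}]\label{thm:local}
Let $r\ge1$, and let $G$ be an $r$-locally bipartite graph with $\delta(G)>(1-1/(r+6/5))|G|$.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item Either $\chi(G)\le r+2$, or $G$ contains $K_{r-1}\vee\overline{C_7}$ or $K_{r-1}\vee H_2^+$.
\item If $r=1$ and $G$ contains $\overline{C_7}$, then $G\to\overline{C_7}$.
\end{enumerate}
\end{theorem}

For the rest of this section, $G$ satisfies the hypotheses of Theorem~\ref{thm:structure}. Put
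\[
m=n-\delta(G)\qquad\text{and}\qquad\theta=n-(r+1)m.
\]
The degree condition then reads
\begin{equation}\label{eq:degree}
m<5\theta,\qquad\text{and}\qquad m<4\theta\ \text{ if }k=2.
\end{equation}
A vertex \emph{misses} the vertices to which it is not adjacent, including itself, so it misses at most $m$ vertices. Write $N(X)$ for the common neighbourhood of $X$, with $N(\varnothing)=V(G)$. Then
\begin{equation}\label{eq:common}
|N(X)|\ge(r+1-|X|)m+\theta.
\end{equation}
We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$. If $X$ is an $r$-clique, then $N(X)$ contains no closed walk of odd length at most $2k+1$. We also use the standard fact that, in a triangle-free graph, each vertex has at most two neighbours on a shortest odd cycle.

An independent set $A$ has at most $m$ vertices, and each of them misses at most $m-|A|$ vertices outside $A$. We call $A$ \emph{large} if $|A|>m-\theta$. The first lemma finds such a set by counting non-adjacent pairs, in the manner of \cite{IlB} and \cite[Lemma~4.5]{HHMLZ}.

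\begin{lemma}\label{lem:large}
Either $G\to K_{r-1}\vee\overline{C_7}$, or $G$ has a large independent set.
\end{lemma}

\begin{proof}
Since $K_{r+2}\subseteq K_{r-1}\vee\overline{C_7}$, Theorem~\ref{thm:local} leaves three cases.

\medskip\noindent\textbf{Case 1: $G$ is not $r$-locally bipartite.}
Choose an $r$-clique $Q+u$, with $|Q|=r-1$, such that $M=N(Q+u)$ is not bipartite. Let $C$ be a shortest odd cycle in $M$, of length $\ell\ge2k+3$. Put $L=N(Q)$, and let $A$ consist of the vertices of $L$ that miss at most two vertices of $C$. Each vertex of $M$ misses at least $\ell-2$ vertices of $C$, so
\[
\ell m\ge(\ell-2)|M|+3(|L|-|M|-|A|)\ge(\ell-5)(m+\theta)+3(2m+\theta)-3|A|.
\]
Hence $3|A|\ge m+(\ell-2)\theta$. By \eqref{eq:degree} we have $(\ell+1)\theta>2m$, and so $|A|>m-\theta$.

Suppose that $x,y\in A$ are adjacent. As $G$ is $K_{r+3}$-free, the at most four vertices of $C$ missed by $x$ or $y$ cover all edges of $C$. Thus $\ell=7$, and we can write $C=v_1\cdots v_7$ so that $v_2,v_4,v_6$ are adjacent to both $x$ and $y$. Of the other four vertices, two are missed only by $x$ and two only by $y$. After exchanging $x$ and $y$ if necessary, there is $i\in\{2,4,6\}$ such that $v_{i-1}x$ and $yv_{i+1}$ are edges. Then $uv_{i-1}xyv_{i+1}u$ is a closed walk of length five in $N(Q+v_i)$, a contradiction. So $A$ is independent.

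\medskip\noindent\textbf{Case 2: $G$ is $r$-locally bipartite and contains $Q\vee H_2^+$ for an $(r-1)$-clique $Q$.}
The set $L=N(Q)$ induces a locally bipartite graph. The graph $H_2=H_2^+-c$ has independence number two, so any five of its vertices span an odd cycle. Hence each vertex of $L$ has at most four neighbours in $H_2$. Let $A$ consist of the vertices of $L$ adjacent to $b$ and to three other vertices of $H_2$. Give $b$ weight two and the other six vertices of $H_2$ weight one. Vertices of $A$ miss weight three, and the other vertices of $L$ miss weight at least four. Therefore $8m\ge4|L|-|A|$, which gives $|A|\ge4\theta>m-\theta$.

Suppose that $z\in A$ is adjacent to $h_1$. Then $z$ misses $y_1$, since $L$ contains no $K_4$. It misses $x_2$, since otherwise $zby_1x_1x_2z$ lies in $N(h_1)$. It misses $y_2$, since otherwise $zh_1ch_2y_2z$ lies in $N(b)$. So $z$ is adjacent to $h_2$ and $x_1$, which is excluded by the symmetric argument. Thus each vertex of $A$ misses $h_1$, and likewise $h_2$, and has four neighbours on the cycle $by_1x_1x_2y_2$. Any two vertices of $A$ then have an edge of this cycle in their common neighbourhood, so $A$ is independent.

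\medskip\noindent\textbf{Case 3: $r\ge2$, and $G$ is $r$-locally bipartite and contains $Q\vee\overline{C_7}$ for an $(r-1)$-clique $Q$.}
Fix $u\in Q$, and put $L=N(Q-u)$ and $M=N(Q)$. Let $A$ consist of the vertices of $L$ that miss at most one vertex of $\overline{C_7}$. Any five vertices of $\overline{C_7}$ span an odd cycle. Hence each vertex of $M$ misses at least three of the seven vertices. Also $A$ is independent, because an edge of $A$ would form an $r$-clique with $Q-u$. Now
\[
7m\ge3|M|+2(|L|-|M|-|A|)\ge(2m+\theta)+2(3m+\theta)-2|A|,
\]
so $2|A|\ge m+3\theta>2(m-\theta)$.
\end{proof}

The next lemma rests on a parity argument around a triangle.

\begin{lemma}\label{lem:extend}
Let $A$ be a large maximal independent set. Then every clique of $G-A$ has a common neighbour in $A$. In particular, $G-A$ is $K_{r+2}$-free.
\end{lemma}

\begin{proof}
Call a clique of $G-A$ \emph{good} if it has a common neighbour in $A$, and \emph{bad} otherwise. Since $m-|A|<\theta$, two vertices of $A$ together miss fewer than $m+\theta$ vertices, and one vertex of $A$ misses fewer than $\theta$ vertices outside $A$. So \eqref{eq:common} gives the following.
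\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item If $|X|\le r$ and $u,u'\in A$, then $N(X+u+u')\ne\varnothing$.
\item If $K$ is a bad $(r+1)$-clique and $u\in A$, then $N(K+u)\ne\varnothing$.
\end{enumerate}

We claim that if $S$ is a good $r$-clique and $S+v+w$ is an $(r+2)$-clique of $G-A$, then exactly one of $S+v$ and $S+w$ is good. If both are good, take $u\in A\cap N(S+v)$, $u'\in A\cap N(S+w)$ and $p\in N(S+u+u')$, and consider $uvwu'pu$. If both are bad, take $u\in A\cap N(S)$, $p\in N(S+v+u)$ and $p'\in N(S+w+u)$, and consider $upvwp'u$. Either way we have a closed walk of length five in $N(S)$. This proves the claim.

Suppose that $K$ is a minimal bad clique. The maximality of $A$ gives $|K|\ge2$, and the claim shows that $|K|\ne r+2$, so $|K|\le r+1$. Choose distinct $z,w\in K$, and take $u\in A\cap N(K-w)$ and $u'\in A\cap N(K-z)$. By (a), we can add common neighbours of $u$ and $u'$ to $K$ until it is an $(r+1)$-clique $Q+z+w$, which is still bad. By (b), there is $p\in N(Q+z+w+u)$. Now $Q+z+w+p$ is a clique of $G-A$, and $Q+z$, $Q+w$ and $Q+p$ are all good. By the claim, of any two of
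\[
Q+z+w,\qquad Q+z+p,\qquad Q+w+p,
\]
exactly one is good. This is impossible.
\end{proof}

\begin{lemma}\label{lem:peel}
Let $A$ be a large maximal independent set. Then either $G-A$ is $\cH_{r-1,k}$-free, or $G$ has $r$ pairwise disjoint large maximal independent sets and a five-cycle avoiding all of them.
\end{lemma}

\begin{proof}
Suppose that $G-A$ is not $\cH_{r-1,k}$-free. Then it has an $(r-1)$-clique $Q$ such that, with $M=N(Q)$, a shortest odd cycle $Z$ in $M\setminus A$ has length $\ell\le2k+1$. Lemma~\ref{lem:extend} gives $\ell\ge5$. Vertices of $M\setminus A$ miss at least $\ell-2$ vertices of $Z$. Vertices of $M\cap A$ miss at least one, as $G$ is $\cH_{r,k}$-free. Therefore
\[
\ell m\ge(\ell-3)|M\setminus A|+|M|\ge(\ell-3)(m+\theta)+2m+\theta,
\]
that is, $m\ge(\ell-2)\theta$. By \eqref{eq:degree}, $\ell=5$ and $m\ge3\theta$.

For $q\in Q$, let $A_q$ consist of the vertices of $N(Q-q)\setminus A$ that miss at most one vertex of $Z$. Then $q\in A_q$. Any two vertices of $A_q$ have an edge of $Z$ in their common neighbourhood, and $G-A$ is $K_{r+2}$-free, so $A_q$ is independent. The sets $A_q$ avoid $M$, and hence are pairwise disjoint. Counting once more,
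\[
5m\ge2\,|N(Q-q)\setminus(A\cup A_q)|+|M|\ge2(2m+\theta-|A_q|)+2m+\theta.
\]
So $2|A_q|\ge m+3\theta>2(m-\theta)$, and $A_q$ is large.

Extend each $A_q$ to a maximal independent set, which avoids $Z$ because it contains $q$. Together with $A$ this gives $r$ sets. A vertex in two of them would miss more than $2(m-\theta)>m$ vertices, so they are pairwise disjoint.
\end{proof}

In the next two lemmas we assume the second outcome of Lemma~\ref{lem:peel}. Let $A_1,\ldots,A_r$ be the independent sets, which we call \emph{classes}, and let $R$ be the set of remaining vertices. Put $\eta_i=m-|A_i|\ge0$ and $\eta=\sum_i\eta_i$. For $z\in R$, let $\Gamma(z)=N(z)\cap R$, and let $\mu(z)$ be the number of vertices outside $R$ missed by $z$. Then
\begin{equation}\label{eq:R}
|R|=m+\theta+\eta\qquad\text{and}\qquad|\Gamma(z)|\ge\theta+\eta+\mu(z).
\end{equation}
The graph $G[R]$ is triangle-free, since $r$ applications of Lemma~\ref{lem:extend} would extend a triangle to $K_{r+3}$. Thus every closed walk of length five in $R$ is a five-cycle, which we call a \emph{pentagon}. A \emph{hub} is an $r$-clique with one vertex in each class. Hubs have two properties.
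\begin{enumerate}[label=(H\arabic*),leftmargin=3em]
\item If $U$ is a hub, then every set of more than $\eta$ vertices of $R$ meets $N(U)$.
\item Let $Z\subseteq R$, and suppose that $|A_i\setminus N(Z)|<m-\eta$ for all $i\ne j$. Then each vertex of $A_j$ lies in a hub whose other vertices are in $N(Z)$. In particular, $N(Z)$ contains a hub if $\sum_{z\in Z}\mu(z)<m-\eta$.
\end{enumerate}
Both hold because a vertex of $A_i$ misses at most $\eta_i$ vertices outside $A_i$. For (H2), choose the hub greedily: $|A_i\cap N(Z)|>\eta-\eta_i$, and the vertices already chosen exclude at most $\eta-\eta_i$ candidates.

For a vertex $z$ of a given pentagon, let $P(z)$ be the set of vertices of $R$ adjacent to both neighbours of $z$ on the pentagon. These five sets are pairwise disjoint.

\begin{lemma}\label{lem:pentagon}
For each pentagon $Z$, exactly one class $A$ is disjoint from $N(Z)$. Moreover, $Z$ can be labelled $by_1x_1x_2y_2$ so that the following hold.
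\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item The sets $A\cap N(y_1)$ and $A\cap N(y_2)$ are disjoint, and each has size at least $2\theta$.
\item $\mu(b)+\mu(y_i)+\mu(x_i)\le m-2\theta-\eta$ for $i=1,2$.
\item $|P(b)|\ge2\theta+\eta$ and $|P(b)\cup P(x_1)\cup P(x_2)|\ge4\theta+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z=z_0\cdots z_4$, with indices modulo five, and put $\Gamma_i=\Gamma(z_i)$, $P_i=P(z_i)$, $\mu_i=\mu(z_i)$ and $\tau=\sum_i\mu_i$. Each vertex of $R$ has at most two neighbours on $Z$, so
\begin{equation}\label{eq:sum}
5\theta+5\eta+\tau\le\sum_i|\Gamma_i|\le|R|+\sum_i|P_i|\le2|R|.
\end{equation}
In particular, $\tau\le2m-3\theta-3\eta<2(m-\eta)$. Hence the hypothesis of (H2) holds for some $j$, and all classes other than $A=A_j$ meet $N(Z)$. Since $N(Z)$ contains no hub, (H2) shows that $A\cap N(Z)=\varnothing$. Thus $\tau\ge|A|\ge m-\eta$, and \eqref{eq:sum} gives
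\begin{equation}\label{eq:Psum}
\sum_i|P_i|\ge4\theta+3\eta.
\end{equation}
The number $e$ of vertices of $A$ that miss two or more vertices of $Z$ satisfies
\begin{equation}\label{eq:e}
0\le e\le\tau-|A|\le m-3\theta-2\eta<2\theta.
\end{equation}

Call $z_i$ \emph{thin} if $|P_i|\le\eta$. If a hub $U$ is adjacent to the other four vertices of $Z$, then $N(U)\cap P_i=\varnothing$, and $z_i$ is thin by (H1). By (H2), this happens whenever some vertex of $A$ misses only $z_i$ on $Z$. As $|A|\ge m-\eta>e$, there is a thin vertex.

Since $\Gamma_i$ is disjoint from $\Gamma_{i-1}\cup\Gamma_{i+1}$, for every $i$ we have
\begin{equation}\label{eq:three}
|\Gamma_{i-1}|+|\Gamma_i|+|\Gamma_{i+1}|\le|R|+|P_i|.
\end{equation}
Let $z_i$ be thin. Then \eqref{eq:R} and \eqref{eq:three} give
\begin{equation}\label{eq:thin}
\mu_{i-1}+\mu_i+\mu_{i+1}\le m-2\theta-\eta\qquad\text{and}\qquad|\Gamma_i|\le m-\theta<4\theta.
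\end{equation}
By the first inequality, at least $2\theta$ vertices of $A$ are adjacent to all of $z_{i-1},z_i,z_{i+1}$. By \eqref{eq:e}, one of them misses only one vertex of $Z$, so $z_{i-2}$ or $z_{i+2}$ is thin. On the other hand, $P_{i-1}\cup P_{i+1}\subseteq\Gamma_i$, so the second inequality and \eqref{eq:Psum} give $|P_{i-2}|+|P_{i+2}|>2\eta$. Hence exactly one of $z_{i-2}$ and $z_{i+2}$ is thin. The thin vertices therefore induce a nonempty $1$-regular subgraph of the complementary five-cycle. It follows that \emph{every pentagon has exactly two thin vertices, and they are non-adjacent.}

Label $Z$ as $by_1x_1x_2y_2$ with $y_1$ and $y_2$ thin. We have already proved (b) and the size bound in (a), and the second part of (c) follows from \eqref{eq:Psum}.

Suppose that a vertex of $A$ is adjacent to both $y_1$ and $y_2$. By (H2), so is some hub $U$. By (H1), there are $b'\in P(b)\cap N(U)$ and $x_1'\in P(x_1)\cap N(U)$. In the pentagon $b'y_1x_1x_2y_2$, the sets belonging to $b',x_1,x_2$ are the old sets $P(b),P(x_1),P(x_2)$. So $y_2$ is still thin, that is, $|\Gamma(b')\cap\Gamma(x_2)|\le\eta$. Hence $y_2$ is also thin in the pentagon $b'y_1x_1'x_2y_2$. There $x_2$ is thin as well, because $U$ is adjacent to the other four vertices. As $x_2y_2$ is an edge, this is a contradiction, and (a) follows.

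Finally, (a) gives $\mu(y_1)+\mu(y_2)\ge m-\eta$. Applying \eqref{eq:R} and \eqref{eq:three} at $b$, we obtain $|P(b)|\ge3(\theta+\eta)+m-\eta-|R|=2\theta+\eta$.
\end{proof}

We call $A$ the \emph{active class} of the pentagon, and we call $z\in R$ \emph{weak} if $\mu(z)\ge2\theta$. By (a), (b) and \eqref{eq:degree}, each $y_i$ misses at least $2\theta$ vertices of $A$ and has $\mu(y_i)<3\theta$, while $\mu<\theta$ on the other three vertices. So $y_1$ and $y_2$ are exactly the weak vertices of the pentagon, and two pentagons sharing a weak vertex have the same active class. Also $m\ge4\theta$, which forces $k\ge3$.

\begin{lemma}\label{lem:map}
In the second outcome of Lemma~\ref{lem:peel}, we have $m\ge4\theta$ and $G\to K_{r-1}\vee H_2^+$.
\end{lemma}

\begin{proof}
It remains to construct the homomorphism. Fix a pentagon $by_1x_1x_2y_2$ as in Lemma~\ref{lem:pentagon}, with active class $A$, and put $J_i=A\cap N(y_i)$. Define
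\[
S=\{z\in R:\Gamma(z)\cap P(b)\ne\varnothing\},\qquad
D_i=\{z\in R:\Gamma(z)\cap\Gamma(y_i)\ne\varnothing\}\quad(i=1,2),
\]
and partition $R$ into
\[
D=D_1\cap D_2,\qquad X_1=D_2\setminus D,\qquad X_2=D_1\setminus D,\qquad B=R\setminus(D_1\cup D_2).
\]
Note that $\Gamma(b)\subseteq S\subseteq D$. Let $Y_i$ be the set of vertices of $D$ with a neighbour in $X_i$.

\medskip\noindent\textbf{Step 1: every weak vertex lies in $S$.}
Suppose that $z\notin S$ is weak. Both $\Gamma(z)$ and $\Gamma(y_1)$ have size at least $3\theta+\eta$, while $|R|<6\theta+\eta$. So they share a vertex $v$. The sets $\Gamma(z)$, $\Gamma(v)$ and $P(b)\subseteq\Gamma(y_1)$ are pairwise disjoint. Their total size is at least $6\theta+3\eta>|R|$, a contradiction.

\medskip\noindent\textbf{Step 2: $D$, $X_1$ and $X_2$ are independent, and $Y_1\cap Y_2=\varnothing$.}
An edge $zz'$ inside $D_i$ lies on a pentagon $y_ivzz'v'$, whose active class is $A$. Exactly one end of $zz'$ is weak. This end lies in $S$, has $\mu<3\theta$, and misses all of $J_i$. Since $|J_1\cup J_2|\ge4\theta$, no vertex is the weak end both of an edge in $D_1$ and of an edge in $D_2$. Hence $D$ is independent. The sets $X_1$ and $X_2$ avoid $S$, so they are independent too. Each vertex of $Y_i$ is the weak end of an edge in $D_{3-i}$. It therefore misses all of $J_{3-i}$, and $Y_1\cap Y_2=\varnothing$. We also note that $y_i\in D$ and $x_i\in D_{3-i}$, so $x_i\in X_i$ and $y_i\in Y_i$.

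\medskip\noindent\textbf{Step 3: $\Gamma(z)\subseteq S$ for every $z\in B$.}
Suppose that $z'\in\Gamma(z)\setminus S$, and put $W=P(b)\cup P(x_1)\cup P(x_2)$. Since $W\subseteq\Gamma(y_1)\cup\Gamma(y_2)$, both $\Gamma(z)$ and $\Gamma(b)$ lie in $R\setminus W$. By Lemma~\ref{lem:pentagon}(c), $|R\setminus W|\le m-3\theta<2\theta$. As $\Gamma(z')$ is disjoint from $\Gamma(z)$, it follows from \eqref{eq:R} that
\[
|\Gamma(z)\cap\Gamma(b)|>2\eta\qquad\text{and}\qquad|\Gamma(z')\cap W|>2\eta.
\]
Since $z'\notin S$, we may assume by symmetry that $|\Gamma(z')\cap P(x_1)|>\eta$. The sets $\Gamma(z)$, $\Gamma(z')$ and $P(b)$ are pairwise disjoint, so $\mu(z)+\mu(z')\le m-3\theta-2\eta<2\theta$. With Lemma~\ref{lem:pentagon}(b), this gives
\[
\mu(z)+\mu(z')+\mu(b)+\mu(y_2)+\mu(x_2)<m-\eta.
\]
By (H2), some hub $U$ is adjacent to these five vertices. By (H1), $N(U)$ contains vertices $v\in\Gamma(z')\cap P(x_1)$ and $w\in\Gamma(z)\cap\Gamma(b)$. Then $zz'vx_2y_2bwz$ is a closed walk of length seven in $N(U)$. This contradicts $k\ge3$.

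\medskip\noindent\textbf{Step 4: no vertex of $A$ has neighbours in both $Y_1$ and $Y_2$.}
Let $s_1\in Y_1$ and $s_2\in Y_2$. We have $|R\setminus D|\le|R|-|\Gamma(b)|\le m<5\theta$. Each $\Gamma(s_i)$ lies in $R\setminus D$ and has size at least $3\theta$, so there is $w\in\Gamma(s_1)\cap\Gamma(s_2)$.

By Step~2, $y_1$ and $s_2$ are the weak vertices of a pentagon with active class $A$. Lemma~\ref{lem:pentagon}(c) for that pentagon gives $|\Gamma(y_1)\cup\Gamma(s_2)|\ge4\theta$. This union lies in $R\setminus D$, and $\Gamma(y_1)\cap X_2=\varnothing$ because $y_1\notin Y_2$. Hence $|X_2\setminus\Gamma(s_2)|<\theta$.

Take $v\in X_1\cap\Gamma(s_1)$. Steps~2 and~3 show that $\Gamma(v)\subseteq X_2\cup Y_1$. A vertex of $J_2$ misses all of $Y_1$, so $|Y_1|\le\eta$. Thus $v$ has at least $\theta$ neighbours in $X_2$, and one of them, $v'$, is adjacent to $s_2$. The pentagon $ws_1vv's_2$ has weak vertices $s_1,s_2$ and active class $A$. By Lemma~\ref{lem:pentagon}(a), $s_1$ and $s_2$ have no common neighbour in $A$.

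\medskip
Now send $B$, $X_i$, $Y_i$ and $D\setminus(Y_1\cup Y_2)$ to the vertices $b$, $x_i$, $y_i$ and $c$ of $H_2^+$, respectively. Send a vertex of $A$ to $h_1$ if it has no neighbour in $Y_2$, and to $h_2$ otherwise. Send the other $r-1$ classes to the distinct vertices of $K_{r-1}$. By Steps~2--4, this map is a homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The degree bound in (ii) is equivalent to $m\ge4\theta$. We first prove the theorem without the restriction $k\le4$ in (iii), by induction on $r$.

By Lemma~\ref{lem:large}, we may assume that $G$ has a large maximal independent set $A$. By Lemmas~\ref{lem:peel} and~\ref{lem:map}, we may assume that $G'=G-A$ is $\cH_{r-1,k}$-free. If $r=1$, this is (iii). If $r\ge2$, the parameters of $G'$ satisfy
\[
m'=|G'|-\delta(G')\le m\qquad\text{and}\qquad\theta'=|G'|-rm'\ge\theta.
\]
So \eqref{eq:degree} holds for $G'$, and the induction hypothesis applies. Each of the three conclusions passes from $G'$ to $G$, since $A$ is independent and $m'\ge4\theta'$ implies $m\ge4\theta$.

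Finally, suppose that deleting $r$ independent sets leaves an $\cH_{0,k}$-free graph $G_0$. If $G_0$ is bipartite, then (i) holds. Otherwise, let $\ell\ge2k+3$ be the length of a shortest odd cycle in $G_0$. Summing degrees along it gives $\ell\,\delta(G_0)\le2|G_0|$. Since $|G_0|\ge m+\theta>6m/5$, we have $\delta(G_0)\ge|G_0|-m>|G_0|/6$. Hence $\ell\le11$ and $k\le4$.
\end{proof}

\section{The sharp homomorphism and blow-up thresholds}\label{sec:thresholds}

We use two observations. First, for finite $k$, a graph $F$ is $\cH_{r,k}$-free if and only if $H_{r,k}\nrightarrow F$. Thus blow-ups preserve $\cH_{r,k}$-freeness. Second, the join of an independent set with an $\cH_{r-1,k}$-free graph is $\cH_{r,k}$-free. Indeed, deleting an independent set from $H_{r,j}$ leaves a copy of $H_{r-1,j}$ or of $K_{r+2}=H_{r-1,1}$.

We now describe the graphs that show Theorem~\ref{thm:structure} to be sharp. Like the pseudo-blowups of Huang, Liu and Rong \cite{HLR}, they have large classes that supply the degrees and a few extra vertices joined in an incomplete pattern. For positive integers $t$ and $s$, take the blow-up of $H_2^+-y_2$ in which the classes of
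\[
(b,c,x_1,x_2,h_1,h_2,y_1)\qquad\text{have sizes}\qquad(3t,t,t,t,2t,3t,1).
\]
For $1\le i\le s$, add three vertices:
\begin{itemize}[leftmargin=2em]
\item $p_i$, joined to the classes of $x_1,h_1,h_2$;
\item $q_i$, joined to the classes of $b,h_2$;
\item $u_i$, joined to the classes of $b,c,x_1,x_2,y_1$.
\end{itemize}
Finally, add the edges $p_iq_i$ and $u_ip_i$ for all $i$, and $u_iq_j$ for all $i\ne j$. Call the result $G_1(t,s)$, and put $G_r(t,s)=K_{r-1}(5t)\vee G_1(t,s)$.

\begin{lemma}\label{lem:construction}
The graph $G_r(t,s)$ is $r$-locally bipartite, has order $(5r+6)t+3s+1$, and has minimum degree at least $(5r+1)t$. If $G_r(t,s)\to F$ and $F$ is $\cH_{r,2}$-free, then $|F|\ge s$.
\end{lemma}

\begin{proof}
In $G_1(t,s)$, count only neighbours in the classes of $b,c,x_1,x_2,h_1,h_2$. Vertices in the class of $c$ have $8t$ such neighbours, and all other vertices have $6t$. The stated order and degree follow.

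Let $J$ consist of the classes of $h_1,h_2$ and the vertices $u_i$. This set is independent. Sending each $p_i$ to $x_2$ and each $q_i$ to $y_2$ maps $G_1(t,s)-J$ to the five-cycle $by_1x_1x_2y_2$ with the pendant edge $bc$. So $G_1(t,s)-J$ is triangle-free, and the neighbourhood of a vertex outside $J$ is the union of two independent sets. Moreover, every odd cycle of $G_1(t,s)-J$ contains $y_1$ and some edge $p_jq_j$. No vertex of $J$ is adjacent to all of $y_1,p_j,q_j$. Hence $G_1(t,s)$ is locally bipartite, and $G_r(t,s)$ is $r$-locally bipartite.

Let $\varphi:G_r(t,s)\to F$, and suppose that $\varphi(p_i)=\varphi(p_j)$ with $i\ne j$. Choose one vertex in each of the classes of $b$ and $x_1$, and consider the five-cycle $p_jq_jby_1x_1$. Its image lies in the neighbourhood of $\varphi(u_i)$. Adding the image of an $(r-1)$-clique of $K_{r-1}(5t)$ gives $H_{r,2}\to F$, a contradiction. So $\varphi(p_1),\ldots,\varphi(p_s)$ are distinct.
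\end{proof}

To treat a single forbidden graph, we use a lemma of Ebsen and Schacht \cite[Lemma~3.1(ii)]{EbS}. It states that, for fixed $k\ge2$ and $\varepsilon>0$, in every sufficiently large $C_{2k+1}$-free graph $G_0$ with $\delta(G_0)\ge(1/(2k+1)+\varepsilon)|G_0|$, the ends of a path of odd length at most $2k-1$ have fewer than $5(k+1)^2$ common neighbours. The proof of part (b) below follows \cite[Lemma~3.3]{EbS}.

\begin{lemma}\label{lem:single}
Let $r\ge1$ and $k\ge2$ be integers, let $\varepsilon>0$, and let $G$ be a graph of order $n$ with $\delta(G)\ge(\beta_{r,k}+\varepsilon)n$. Put $m=n-\delta(G)$ and $\rho=\max\{1/6,1/(2k+1)\}$.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item Every induced subgraph $G_0$ of order at least $n-rm$ has $\delta(G_0)\ge(\rho+\varepsilon)|G_0|$.
\item If $G$ is $H_{r,k}$-free and $n$ is sufficiently large, then $G$ is $\cH_{r,k}$-free.
\end{enumerate}
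\end{lemma}

\begin{proof}
We have $\delta(G_0)/|G_0|\ge1-m/(n-rm)$. The function $x/(1-rx)$ has derivative at least one on $[0,1/r)$ and takes the value $1-\rho$ at $x=1-\beta_{r,k}$. This gives (a).

For (b), let $G_0$ be induced by the common neighbourhood of an $r$-clique. It is $C_{2k+1}$-free and has order at least $n-rm>n/(r+1)$. Suppose that it has an odd cycle of length $\ell\le2k-1$. Choose three vertices of the cycle, and choose for them distinct neighbours off the cycle. Any two of these six vertices are joined by a path of odd length at most $\ell$. By (a) and the lemma just quoted, $|G_0|\ge6\delta(G_0)-75(k+1)^2$. This contradicts (a) for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the upper bounds. Fix $\varepsilon>0$, and let $G$ be $\cH_{r,k}$-free with $\delta(G)\ge(\beta_{r,k}+\varepsilon)|G|$. In case (iii) of Theorem~\ref{thm:structure}, Lemma~\ref{lem:single}(a) and Theorem~\ref{thm:cycles} give $G\to K_r\vee F_0$, where $F_0$ is an $\cH_{0,k}$-free graph depending only on $k$ and $\varepsilon$. Let $F$ be the disjoint union of $K_{r-1}\vee\overline{C_7}$, $K_{r-1}\vee H_2^+$ and, if $k\le4$, $K_r\vee F_0$. Then $F$ is $\cH_{r,k}$-free and $G\to F$ in every case. Hence $\delta_{\hom}(\cH_{r,k})\le\beta_{r,k}$.

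Now let $k$ be finite, and let $G$ be an edge-maximal $H_{r,k}$-free graph with the same degree bound. Either $|G|$ is bounded, or Lemma~\ref{lem:single}(b) applies and $G\to F$. In the latter case, join two fibres completely whenever their images are adjacent in $F$. The resulting graph contains $G$ and is $H_{r,k}$-free, so it equals $G$. Hence $\dB(H_{r,k})\le\beta_{r,k}$.

For the lower bounds, fix $d<\beta_{r,k}$ and a positive integer $M$. We claim that some $\cH_{r,k}$-free graph $G$ with $\delta(G)\ge d|G|$ has no homomorphism to an $\cH_{r,k}$-free graph of order at most $M$. For $k\ge3$, take $G_r(t,M+1)$ with $t$ large and apply Lemma~\ref{lem:construction}.

For $k=2$ and any $\rho<1/5$, Theorem~\ref{thm:cycles} gives an $\cH_{0,2}$-free graph $G_0$ with $\delta(G_0)\ge\rho|G_0|$ that maps to no $\cH_{0,2}$-free graph of order at most $M$. Take $G=K_r(t)\vee G_0$ with $t=|G_0|-\delta(G_0)$. Its minimum-degree ratio is at least $1-1/(r+1/(1-\rho))$, which exceeds $d$ when $\rho$ is close to $1/5$. Any homomorphism from $G$ sends $G_0$ into the common neighbourhood of an $r$-clique. The claim follows, and so $\delta_{\hom}(\cH_{r,k})\ge\beta_{r,k}$.

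Finally, let $k$ be finite, put $h=|H_{r,k}|$, and take $G$ from the claim. Add edges to $G(Mh)$ to obtain an edge-maximal $H_{r,k}$-free graph $G^*$. Suppose that $G^*$ is a blow-up of a graph with at most $M$ vertices. Let $F'$ be the subgraph of that graph induced by the vertices whose classes have size at least $h$. Then $H_{r,k}\nrightarrow F'$, so $F'$ is $\cH_{r,k}$-free. Sending each vertex of $G$ to a class containing at least $h$ of its copies gives $G\to F'$, a contradiction. Hence $\dB(H_{r,k})\ge\beta_{r,k}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
For $j=1$, the upper bound is the Erd\H{o}s--Stone theorem. For $j=2$, it is \cite[Theorem~1.3]{HHMLZ}, which states that for $k\ge3$ every large $H_{r,k}$-free graph with minimum-degree ratio above $(3r+1)/(3r+4)$ is $(r+2)$-colourable. For $j=3,4$, it follows from Lemma~\ref{lem:single}(b) and Theorem~\ref{thm:structure}.

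For the lower bounds, let $t\to\infty$ in the following $r$-locally bipartite graphs, none of which maps to $F$. For $j=1$ and $j=2$, use $K_{r+2}(t)$ and $K_{r-1}(3t)\vee\overline{C_7}(t)$. For $j=3$, join $K_{r-1}(4t)$ to the blow-up of $H_2^+$ from \cite{IlB}, in which the classes of $b,h_1,h_2$ have size $2t$, those of $c,x_1,x_2$ have size $t$, and those of $y_1,y_2$ have size one. For $j=4$, use $G_r(t,|F|+1)$.
\end{proof}

\section{Five-chromatic graphs above the chromatic threshold}\label{sec:five}

H\"aggkvist \cite{Hagg} obtained $4$-chromatic triangle-free graphs with minimum-degree ratio above $1/3$ by weighting the Gr\"otzsch graph. We start from the same graph and attach an independent set whose vertices see only bipartite parts of it.

The Gr\"otzsch graph has vertices $z$ and $v_i,w_i$ for $i\in\mathbb Z_5$, and edges $v_iv_{i+1}$, $w_iv_{i\pm1}$ and $zw_i$. It is triangle-free and $4$-chromatic. Let $R$ be obtained from it by attaching a pendant vertex to each of $z,v_1,v_4$. Let $X$ consist of $z,v_1,v_4$ and the three pendant vertices. For every $T\subseteq V(R)\setminus X$ such that $R-T$ is bipartite, add a new vertex $u_T$ with neighbourhood $V(R)\setminus T$. Denote the resulting graph by $R^*$.

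\begin{lemma}\label{lem:five}
The graph $R^*$ is locally bipartite, and $\chi(R^*)=5$.
\end{lemma}

\begin{proof}
The neighbourhood of each $u_T$ is bipartite by definition. The neighbourhood of a vertex of $R$ is the union of an independent set of $R$ and an independent set of new vertices. So $R^*$ is locally bipartite. Clearly $\chi(R^*)\le5$.

Suppose that $R^*$ has a proper $4$-colouring. All four colours occur on $R$, and at least two occur on $X$. By adding at most two vertices of $R$ to $X$, we obtain a set $X'$ on which all four colours occur. An odd cycle in $R[X']$ would have length at least five and avoid the pendant vertices. It would therefore be a five-cycle containing the independent set $\{z,v_1,v_4\}$, which is impossible. So $R[X']$ is bipartite. For $T=V(R)\setminus X'$, the vertex $u_T$ has neighbours of all four colours, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
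Give $z$ weight $13$, give $v_1$ and $v_4$ weight $16$ each, and give each pendant vertex weight $1$. Give five of the vertices $u_T$ the weights below. The last column lists one colour class of the Gr\"otzsch graph after $T$ is deleted, which verifies that $R-T$ is bipartite.
\[
\begin{array}{l|c|l}
T&\text{weight of }u_T&\text{one colour class}\\\hline
\{v_0,v_2,v_3\}&7&\{z,v_1,v_4\}\\
\{v_2,w_0,w_2,w_3\}&8&\{z,v_0,v_3\}\\
\{v_3,w_0,w_2,w_3\}&8&\{z,v_0,v_2\}\\
\{v_0,w_0,w_2,w_4\}&12&\{z,v_2,v_4\}\\
\{v_0,w_0,w_1,w_3\}&12&\{z,v_1,v_3\}
\end{array}
\]
All other vertices have weight zero. Thus $X$ has weight $48$, and the new vertices have total weight $47$.

Every $u_T$ is adjacent to all of $X$, so its neighbourhood has weight $48$. For $x\in V(R)$, let $a(x)$ be the weight of its neighbours in $R$, and let $\mu(x)$ be the weight of the vertices $u_T$ with $x\in T$. Then
\[
\begin{array}{c|cccccc}
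x&w_0&v_0&w_2,w_3&v_2,v_3&w_1,w_4&x\in X\\\hline
a(x)&45&32&29&16&13&\ge1\\
\mu(x)&40&31&28&15&12&0
\end{array}
\]
and so the neighbourhood of $x$ has weight $a(x)+47-\mu(x)\ge48$.

Let $G_t$ be the blow-up of $R^*$ in which a vertex of weight $\omega$ has $\max\{\omega t,1\}$ copies. It has order $95t+O(1)$ and minimum degree at least $48t$. By Lemma~\ref{lem:five}, it is locally bipartite and $5$-chromatic. Hence $K_{r-1}(47t)\vee G_t$ is $r$-locally bipartite and $(r+4)$-chromatic, with order $(47r+48)t+O(1)$ and minimum degree at least $(47r+1)t$.
\end{proof}

\begin{remark*}
By Theorems~\ref{thm:known}(ii) and~\ref{thm:five}, the $4$-colourability threshold for locally bipartite graphs lies between $48/95$ and $6/11$. We have not determined its exact value. We also leave open whether five colours suffice for every locally bipartite graph with $\delta(G)>|G|/2$.
\end{remark*}

\begin{thebibliography}{99}

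\bibitem{ABGKM} P.~Allen, J.~B\"ottcher, S.~Griffiths, Y.~Kohayakawa and R.~Morris, The chromatic thresholds of graphs, \emph{Adv. Math.} 235 (2013), 261--295.

\bibitem{AES} B.~Andr\'asfai, P.~Erd\H{o}s and V.~T.~S\'os, On the connection between chromatic number, maximal clique and minimal degree of a graph, \emph{Discrete Math.} 8 (1974), 205--218.

\bibitem{BT} S.~Brandt and S.~Thomass\'e, Dense triangle-free graphs are four-colorable: a solution to the Erd\H{o}s--Simonovits problem, manuscript.

\bibitem{EbS} O.~Ebsen and M.~Schacht, Homomorphism thresholds for odd cycles, \emph{Combinatorica} 40 (2020), 39--62; arXiv:1712.07026.

\bibitem{ES73} P.~Erd\H{o}s and M.~Simonovits, On a valence problem in extremal graph theory, \emph{Discrete Math.} 5 (1973), 323--334.

\bibitem{GHL} L.~Gishboliner, X.~Huang and H.~Liu, Homomorphism and VC-dimension thresholds: spectra and separations, arXiv:2608.24623.

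\bibitem{GL} W.~Goddard and J.~Lyle, Dense graphs with small clique number, \emph{J. Graph Theory} 66 (2011), 319--331.

\bibitem{Hagg} R.~H\"aggkvist, Odd cycles of specified length in non-bipartite graphs, in \emph{Graph Theory (Cambridge, 1981)}, North-Holland Math. Stud. 62 (1982), 89--99.

\bibitem{HHMLZ} J.~Hu, Y.~Hong, M.~Ma, Q.~Liu and L.~Zhang, Sharp minimum-degree thresholds and stability for clique joins of odd cycles, arXiv:2611.37020.

\bibitem{HL} X.~Huang and H.~Liu, Minimum-degree thresholds beyond bounded colourability, arXiv:2610.39759.

\bibitem{HLR} X.~Huang, H.~Liu and M.~Rong, On the spectrum and structure of blowup thresholds, arXiv:2607.03035.

\bibitem{HLRX} X.~Huang, H.~Liu, M.~Rong and Z.~Xu, Interpolating chromatic and homomorphism thresholds, arXiv:2502.09576.

\bibitem{HRS} X.~Huang, M.~Rong and C.~Shangguan, Exact homomorphism thresholds beyond cliques, arXiv:2607.28241.

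\bibitem{IlB} F.~Illingworth, The chromatic profile of locally bipartite graphs, \emph{J. Combin. Theory Ser. B} 156 (2022), 343--388; arXiv:2012.10409.

\bibitem{IlC} F.~Illingworth, The chromatic profile of locally colourable graphs, \emph{Combin. Probab. Comput.} 31 (2022), 976--1009; arXiv:2102.05522.

\bibitem{IlS} F.~Illingworth, Minimum degree stability of $H$-free graphs, \emph{Combinatorica} 43 (2023), 129--147; arXiv:2102.11104.

\bibitem{LS} S.~Letzter and R.~Snyder, The homomorphism threshold of $\{C_3,C_5\}$-free graphs, \emph{J. Graph Theory} 90 (2019), 83--106.

\bibitem{LSSX} H.~Liu, C.~Shangguan, J.~Skokan and Z.~Xu, Beyond chromatic threshold via the $(p,q)$-theorem, and a sharp blow-up phenomenon, arXiv:2403.17910.

\bibitem{Lu} T.~\L uczak, On the structure of triangle-free graphs of large minimum degree, \emph{Combinatorica} 26 (2006), 489--493.

\bibitem{LT} T.~\L uczak and S.~Thomass\'e, Coloring dense graphs via VC-dimension, arXiv:1007.1670.

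\bibitem{Ni} V.~Nikiforov, Chromatic number and minimum degree of $K_r$-free graphs, arXiv:1001.2070.

\end{thebibliography}

\end{document}
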